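\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\title[On an Index Theorem of Schick and Seyedhosseini]
{A Short Proof of an Index Theorem of Schick and Seyedhosseini}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

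\begin{abstract}
A compact spin manifold with boundary has a relative higher index, introduced
by Chang, Weinberger and Yu. A collared metric with positive scalar curvature
on the boundary also gives it an absolute higher index. Schick and
Seyedhosseini showed that the canonical map of K-theory groups sends the
absolute index to the relative one.

We deduce this theorem, in all dimensions, from one exact sequence. Modulo
compactly supported operators, the partial $\rho$-invariant of the metric comes
from the universal covering of the cylinder over the boundary. Exactness then
produces a class which projects to the relative fundamental class and evaluates
to the image of the absolute index. The proof needs neither a cycle for the
relative index nor a Roe algebra adapted to cylindrical ends.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact spin manifold with boundary $N$, both connected, and put
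$\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. In \cite{CWY}, Chang, Weinberger and
Yu obstruct collared metrics of positive scalar curvature on $M$ by a relative
index $\mu([M,N])$. It lies in the third group of the exact sequence
\[
 \to K_*(C^*_q(\Lambda))\to K_*(C^*_q(\Gamma))
 \xrightarrow{\ j\ }K_*(C^*_q(\Gamma,\Lambda))\to .
\]
Here, following Schick and Seyedhosseini \cite{SS}, we have replaced the maximal
completion used in \cite{CWY} by the quotient completion $C^*_q$.

If $g$ is a collared metric whose scalar curvature is positive on $N$, the Dirac
operator becomes invertible at infinity once a cylinder is attached. It then has
an absolute index $\Ind^\Gamma(g)\in K_*(C^*_q(\Gamma))$. Our aim is a simpler
proof of the main result of \cite{SS}.

\begin{theorem}[Schick--Seyedhosseini]\label{thm:intro}
\[
 j(\Ind^\Gamma(g))=\mu([M,N]).
\]
\end{theorem}

The proof in \cite{SS} writes down a cycle for $[M,N]$ in a mapping cone, using
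the Bott element and a cut-off. It lifts this cycle to the two universal
coverings and compares it in norm with a cycle for the left hand side, varying
the cut-off and the normalising function together. Deeley and Goffeng \cite{DG}
obtain a corresponding formula in geometric K-homology from higher
Atiyah--Patodi--Singer theory, and Kubota \cite{Ku} uses KK-theory to identify
their relative index map with that of \cite{CWY}. The shortest earlier argument
known to us is due to Seyedhosseini \cite[Section 5.3]{Se}. It rests on a theory
developed in that paper: modules tailored to a cylindrical end, Roe algebras of
asymptotically translation invariant operators, a homomorphism of evaluation at
infinity, and a third index, which is shown to map to $\mu([M,N])$.

The observation of the present paper is that one need not construct any
representative of the relative index, since exactness supplies one. We start
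from Zeidler's partial $\rho$-invariant $\rho(g)$, which is already part of the
definition of $\Ind^\Gamma(g)$. Finite propagation speed shows that, modulo
compactly supported operators, $\rho(g)$ is induced from a $\Lambda$-equivariant
class. Since $j$ kills induced classes, $j(\rho(g))$ comes from a compactly
supported relative class $y$. Forgetting the group actions shows that $y$ is
$[M,N]$, and evaluating at time $1$ shows that its index is
$j(\Ind^\Gamma(g))$.

\begin{remark}
The ingredients of this argument are known. The partial $\rho$-invariant and its
description by functional calculus are from \cite{Ze}, and refine Roe's
localised index \cite{Roe}. Comparing the Dirac operator with a compression of
the operator on the cylinder is the method of Piazza and Schick \cite{PS} for
their delocalised index theorem; see also \cite{XY,Ze}. That the cylinder
provides the required $\Lambda$-equivariant lift is central to both \cite{SS}
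and \cite{Se}. What we add is that the mere existence of a lift of one K-theory
class implies the theorem.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:algebras} and most of Section \ref{sec:indices} set up the
objects which occur in Theorem \ref{thm:intro}. We use the definitions of
\cite{SS} but none of its results, so these sections include proofs. Apart from
elementary K-theory, we quote only basic properties of non-equivariant
K-homology and of Dirac operators, stated where they are needed. The argument
itself consists of Lemma \ref{lem:compact}, Lemma \ref{lem:cylinder} and the
diagram chase of Section \ref{sec:proof}.

\section{Roe Algebras and the Relative Index Map}\label{sec:algebras}

Fix a collared metric $g$ on $M$, let $n=\dim M$, and let
$\varphi\colon\Lambda\to\Gamma$ be induced by the inclusion. For $0\le R<\infty$
put
\begin{gather*}
 N_R=N\times[0,R],\qquad N_\infty=N\times[0,\infty),\qquad Z=N\times\reals,\\
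 M_R=M\cup_NN_R,\qquad M_\infty=M\cup_NN_\infty,
\end{gather*}
with product metrics on the cylinders. The letter $W$ stands for any of these
spaces and $G\in\{\Gamma,\Lambda\}$ for its fundamental group, which acts from
the right on the universal covering $\wt W$. All distances are path distances.
Collapsing a cylinder does not increase distances. Hence the inclusions
$M_R\subset M_\infty$ and $N_R\subset N_\infty\subset Z$ are isometric, and so
are the inclusions of their universal coverings.

\subsection{Roe Algebras and the Quotient Completion}\label{sec:roe}

Let $\nu$ be the sum of the $n$-dimensional volume and the $(n-1)$-dimensional
volume of $N=N\times\{0\}$. We represent $C_0(W)$ on
$H_W=L^2(W,\nu)\otimes\ell^2(\mathbb N)$. All these representations are very
ample, and inclusions of spaces give inclusions of Hilbert spaces. As usual, the
choice of very ample representations does not affect K-theory \cite{HR,QR}.

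Let $\kappa\colon\wt N_\infty\to\wt M_\infty$ be a $\varphi$-equivariant lift of
the inclusion. It does not increase distances. Choose Borel sections
$\sigma_N\colon N\to\wt N$ and $\sigma_M\colon M\to\wt M$ with bounded images
and with $\sigma_M|_N=\kappa\sigma_N$. Extend them constantly along the
cylinders. This identifies $\wt W$ with $W\times G$ as a Borel $G$-space, in
such a way that
\begin{equation}\label{eq:kappa}
 \kappa(x,\lambda)=(x,\varphi(\lambda)).
\end{equation}
Accordingly, $C_0(\wt W)$ acts on $H_W\otimes\ell^2(G)$. We write $\chi_U$ for
the characteristic function of $U\subset W$ and for its pullback to any
covering.

An operator $T$ is \emph{locally compact} if $fT$ and $Tf$ are compact for all
$f\in C_0(\wt W)$. It has \emph{propagation} $\prop T\le r$ if $f_1Tf_2=0$
whenever the supports of $f_1$ and $f_2$ are more than $r$ apart. The algebraic
Roe algebra $\reals(\wt W)^G$ consists of the $G$-invariant locally compact
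operators of finite propagation.

Only finitely many of the sets $W\times\{\gamma\}$ come within a given distance
of $W\times\{1\}$, as one sees by collapsing the cylinders. So every
$T\in\reals(\wt W)^G$ is a \emph{finite} sum
\[
 T=\sum_\gamma T_\gamma\otimes\gamma\ \in\ \Bc(H_W)\odot\complex[G],
\]
where $G$ acts on $\ell^2(G)$ from the left. Such a sum is locally compact if
and only if each $T_\gamma$ is. It has propagation at most $r$ if and only if,
for all $\gamma$ and all Borel sets $U,V\subset W$,
\begin{equation}\label{eq:prop}
 d(U\times\{\gamma\},V\times\{1\})>r\quad\Longrightarrow\quad
 \chi_UT_\gamma\chi_V=0 .
\end{equation}

\begin{definition}[\cite{SS}]
The algebra $C^*_q(G)$ is the completion of $\complex[G]$ in
$\bigoplus_Q\ell^2(Q)$, where $Q$ runs through the quotient groups of $G$. The
Roe algebra $C^*(\wt W)^G$ is the closure of $\reals(\wt W)^G$ in the spatial
tensor product $\Bc(H_W)\otimes C^*_q(G)$. The non-equivariant algebras
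$\reals(W)\subset C^*(W)\subset\Bc(H_W)$ are defined likewise.
\end{definition}

The norm of $T$ is thus the supremum of its norms on the spaces
$H_W\otimes\ell^2(Q)$, which belong to the normal coverings of $W$. This is the
quotient completion of \cite{SS}. For compact $W$ we have
$C^*(\wt W)^G=\Kc(H_W)\otimes C^*_q(G)$.

If $Q$ is a quotient of $\Gamma$, then $\Lambda$ acts on $\ell^2(Q)$ by a
multiple of the regular representation of its image in $Q$. Therefore $\varphi$
extends to $C^*_q(\Lambda)\to C^*_q(\Gamma)$. The trivial representation also
extends to $C^*_q(G)$. For $0\le R\le\infty$ we obtain $*$-homomorphisms
\begin{align*}
 \psi&\colon C^*(\wt N_R)^\Lambda\to C^*(\wt M_R)^\Gamma,&
 \sum T_\lambda\otimes\lambda&\mapsto\sum T_\lambda\otimes\varphi(\lambda),\\
 p&\colon C^*(\wt W)^G\to C^*(W),&
 \sum T_\gamma\otimes\gamma&\mapsto\sum T_\gamma .
\end{align*}
Indeed, by \eqref{eq:kappa} and \eqref{eq:prop} neither formula increases
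propagation. These are the induction and push-down maps of \cite{CWY,SS}; for
this way of writing $\psi$, compare \cite[Section 2.1]{Ku}. They satisfy
$p\psi=\iota p$, where $\iota\colon C^*(N_R)\to C^*(M_R)$ is extension by zero.

\subsection{Localisation Algebras and K-homology}

For a $*$-homomorphism $\psi\colon B\to A$, let $K_*(A,B)$ denote the K-theory
of the suspended mapping cone $SC_\psi$. There is a long exact sequence
\begin{equation}\label{eq:les}
 \to K_*(B)\xrightarrow{\ \psi_*\ }K_*(A)\xrightarrow{\ j\ }K_*(A,B)
 \to K_{*-1}(B)\to ,
\end{equation}
natural for commutative squares. If $A'\subset A$ and $B'\subset B$ are ideals
with $\psi(B')\subset A'$, the three mapping cones form a short exact sequence.
Hence
\begin{equation}\label{eq:half}
 K_*(A',B')\to K_*(A,B)\to K_*(A/A',B/B')
\end{equation}
is exact. The relative group algebra is $C^*_q(\Gamma,\Lambda)=SC_\varphi$.

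\begin{definition}[\cite{Yu}]
The localisation algebra $C^*_L(\wt W)^G$ is the completion, in the supremum
norm, of the algebra of bounded uniformly continuous paths
$T\colon[1,\infty)\to\reals(\wt W)^G$ for which $\prop T(t)$ is bounded and
tends to $0$ as $t\to\infty$. We define $C^*_L(W)$ in the same way, and put
\[
 K^L_*(W)=K_*(C^*_L(W)),\qquad K^L_*(M_R,N_R)=K_*(C^*_L(M_R),C^*_L(N_R)).
\]
\end{definition}

Requiring bounded propagation does not change the completion, because on a
compact interval a path can be approximated by piecewise linear ones. The maps
$\psi$, $p$ and $\iota$ act pointwise on paths, and $\ev$ denotes evaluation at
$t=1$.

The groups $K^L_*$ are a model for locally finite K-homology; see \cite{Yu},
\cite[Theorem 3.4]{QR} and \cite[Chapter 6]{WY}. We use homotopy invariance and
excision in the following form.
\begin{itemize}
\item[(H)] For $R<\infty$, the inclusions induce isomorphisms
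$K^L_*(M)\to K^L_*(M_R)$ and $K^L_*(N)\to K^L_*(N_R)$.
\item[(E)] The inclusion induces an isomorphism
$\exc\colon K^L_*(M,N)\to K^L_*(M_\infty,N_\infty)$.
\end{itemize}

\subsection{The Relative Index Map}\label{sec:mu}

The definition of the index maps depends on the familiar fact that operators of
small propagation lift to coverings.

\begin{lemma}\label{lem:lift}
For compact $W$, the map $p_*\colon K_*(C^*_L(\wt W)^G)\to K^L_*(W)$ is an
isomorphism. Its inverse is given by lifting operators of small propagation.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the sheets of $\wt W$ over any ball $O$ of radius
$4\delta$ project isometrically to $O$ and are more than $\delta$ apart. A sheet
is the graph of a Borel map $c\colon O\to G$ with finitely many values.
Conjugation by the partial isometry
$\sum_\gamma\chi_{c^{-1}(\gamma)}\otimes\gamma$ copies an operator
$S\otimes1$, with $S=\chi_OS\chi_O$, to all the sheets. This lift preserves norm
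and propagation, and $p$ sends it back to $S$. Every invariant operator over $O$
which preserves the sheets is such a lift.

Partition $W$ into Borel sets $U_1,\dots,U_m$ of diameter at most $\delta$. If
an operator $T$ on $W$ or on $\wt W$ has propagation at most $\delta$, each
non-zero block $\chi_{U_k}T\chi_{U_l}$ is supported over such a ball, and in the
second case it preserves the sheets. So $p$ is a propagation preserving linear
bijection between the operators of propagation at most $\delta$ in
$\reals(\wt W)^G$ and those in $\reals(W)$, and on them
\[
 \|p(T)\|\le\|T\|\le m^2\|p(T)\| .
\]

Now divide the two localisation algebras by the ideals
$C_0([1,\infty),C^*(\wt W)^G)$ and $C_0([1,\infty),C^*(W))$. The quotient norm
is $\limsup_{t\to\infty}\|T(t)\|$, so the map induced by $p$ is bounded below.
It has dense image, since a path whose propagation tends to $0$ can be lifted
for large $t$ and the lift extended constantly to small $t$. It is therefore an
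isomorphism. Both ideals are contractible, and the lemma follows.
\end{proof}

Put $A_M=C^*_L(\wt M)^\Gamma$ and $B_N=C^*_L(\wt N)^\Lambda$. By the five lemma,
$p_*\colon K_*(A_M,B_N)\to K^L_*(M,N)$ is an isomorphism too. The Roe algebras
localised near $\wt M$ and $\wt N$ are the ideals
\begin{align*}
 I&=\overline{\textstyle\bigcup_{R<\infty}C^*(\wt M_R)^\Gamma}
   =\Kc(H_{M_\infty})\otimes C^*_q(\Gamma),\\
 J&=\overline{\textstyle\bigcup_{R<\infty}C^*(\wt N_R)^\Lambda}
   =\Kc(H_{N_\infty})\otimes C^*_q(\Lambda)
\end{align*}
of $C^*(\wt M_\infty)^\Gamma$ and $C^*(\wt N_\infty)^\Lambda$. Tensoring with a
rank one projection on $H_N$ intertwines $\varphi$ and $\psi$. By stability and
the five lemma it gives identifications
\[
 K_*(J)=K_*(C^*_q(\Lambda)),\quad K_*(I)=K_*(C^*_q(\Gamma)),\quad
 K_*(I,J)=K_*(C^*_q(\Gamma,\Lambda))
\]
which respect \eqref{eq:les}. They factor through the corresponding
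identifications for the subalgebras $C^*(\wt N)^\Lambda\subset J$ and
$C^*(\wt M)^\Gamma\subset I$.

\begin{definition}[\cite{CWY,SS}]\label{def:mu}
The relative index map is the composition
\[
 \mu\colon K^L_*(M,N)\xrightarrow{\ p_*^{-1}\ }K_*(A_M,B_N)
 \xrightarrow{\ \ev_*\ }K_*(I,J)=K_*(C^*_q(\Gamma,\Lambda)).
\]
The same formula $\ev_*p_*^{-1}$ defines
$\mu_M\colon K^L_*(M)\to K_*(C^*_q(\Gamma))$ and
$\mu_N\colon K^L_*(N)\to K_*(C^*_q(\Lambda))$.
\end{definition}

\subsection{Compact Supports}

Let $A=C^*_L(\wt M_\infty)^\Gamma$ and $B=C^*_L(\wt N_\infty)^\Lambda$. We can
require a path to be supported over a compact set either for all times or only
at time $1$. This gives the ideals
\begin{align*}
 A_c&=\overline{\textstyle\bigcup_{R<\infty}C^*_L(\wt M_R)^\Gamma},&
 A_1&=\{T\in A\mid T(1)\in I\},\\
 B_c&=\overline{\textstyle\bigcup_{R<\infty}C^*_L(\wt N_R)^\Lambda},&
 B_1&=\{T\in B\mid T(1)\in J\}.
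\end{align*}
Those on the left are ideals because multiplication by a path of propagation at
most $r$ enlarges $R$ by at most $r$. The algebra $A_1$ is called
$C^*_{L,\wt M}(\wt M_\infty)^\Gamma$ in \cite{Ze,SS}. The map $\psi$ sends the
chain $B_N\subset B_c\subset B_1\subset B$ term by term into the chain
$A_M\subset A_c\subset A_1\subset A$.

\begin{lemma}\label{lem:compact}
The inclusions induce an isomorphism $K_*(A_M,B_N)\to K_*(A_c,B_c)$.
\end{lemma}

\begin{proof}
By (H) and Lemma \ref{lem:lift}, $A_M\subset C^*_L(\wt M_R)^\Gamma$ is a
K-theory isomorphism for every $R<\infty$. By continuity of K-theory, so is
$A_M\subset A_c$. The same holds for $B_N\subset B_c$, and the five lemma
applies.
\end{proof}

\section{Higher Indices of the Dirac Operator}\label{sec:indices}

\subsection{Functions of the Dirac Operator}

We use the following standard facts about the Dirac operator $D$ of a complete
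Riemannian spin manifold; for the first two see \cite[Chapter 10]{HR}.
\begin{itemize}
\item[(D1)] $D$ is essentially self-adjoint, and $f(D)$ is locally compact for
$f\in C_0(\reals)$.
\item[(D2)] For a smooth compactly supported spinor $\xi$, the wave
$\xi_s=e^{isD}\xi$ is supported within distance $|s|$ of the support of $\xi$.
It is the only smooth solution of $\partial_s\xi_s=iD\xi_s$, $\xi_0=\xi$, with
compact support on bounded time intervals.
\item[(D3)] (Schr\"odinger--Lichnerowicz.) If the scalar curvature is at least
$4\epsilon^2$, then $D^2\ge\epsilon^2$.
\end{itemize}
Let $\Pc_r$ be the space of Schwartz functions whose Fourier transform is
supported in $[-r,r]$. The union of the $\Pc_r$ is a dense $*$-subalgebra of
$C_0(\reals)$. For $f\in\Pc_r$ we have
\begin{equation}\label{eq:fourier}
 f(D)=\frac1{2\pi}\int_{-r}^r\hat f(s)e^{isD}\,ds ,
\end{equation}
and so $f(D/t)$ has propagation at most $r/t$.

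Let $W$ be $M_\infty$ or $Z$. A Borel isometric trivialisation of the spinor
bundle embeds the $L^2$-spinors into $H_W\oplus H_W$. For even $n$ we send the
negative spinors into the first summand and the positive ones into the second.
Over $N_\infty$ we make the same choice for both manifolds. We pull these
choices back to all coverings and extend operators on spinors by zero. Then
$f(D_{\wt W})\in M_2(\reals(\wt W)^G)$ for $f\in\Pc_r$.

\begin{lemma}\label{lem:cover}
Let $\Omega$ be a countable $G$-set, and let $D_\Omega$ be the Dirac operator of
the covering $\wt W\times_G\Omega$. For $f\in\Pc_r$, the element
$f(D_{\wt W})=\sum T_\gamma\otimes\gamma$ acts on
$(H_W\oplus H_W)\otimes\ell^2(\Omega)$ as $f(D_\Omega)$.
\end{lemma}

\begin{proof}
Each $\omega\in\Omega$ gives a local isometry $\wt W\to\wt W\times_G\Omega$. Let
$\Sigma_\omega$ be summation of compactly supported spinors over its fibres. It
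commutes with the Dirac operators, so by (D2) it takes waves to waves. Thus
$\Sigma_\omega f(D_{\wt W})\xi=f(D_\Omega)\Sigma_\omega\xi$ for smooth compactly
supported $\xi$, by \eqref{eq:fourier}. In our coordinates $\Sigma_\omega$ is
$\eta\otimes\delta_\gamma\mapsto\eta\otimes\delta_{\gamma\omega}$, so it also
intertwines the two actions of $\sum T_\gamma\otimes\gamma$. Finally, the
spinors $\Sigma_\omega\xi$ span a dense subspace of the $L^2$-spinors.
\end{proof}

Taking for $\Omega$ the quotients of $G$, we see that $f(D_{\wt W})$ has norm at
most $\|f\|_\infty$ in the quotient completion. Moreover $t\mapsto f(\cdot/t)$
is uniformly continuous on $[1,\infty)$ in the supremum norm. Hence
$f\mapsto\bigl(t\mapsto f(D_{\wt W}/t)\bigr)$ extends to $*$-homomorphisms
\[
 a\colon C_0(\reals)\to M_2(A),\qquad
 a_Z\colon C_0(\reals)\to M_2(C^*_L(\wt Z)^\Lambda)
\]
for $W=M_\infty$ and $W=Z$ respectively. By continuity, on each normal covering
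they are given by the functional calculus of its Dirac operator. Compression by
$\chi=\chi_{N_\infty}$ gives a contractive, $*$-preserving linear map
\[
 b\colon C_0(\reals)\to M_2(B),\qquad b(f)=\chi\,a_Z(f)\,\chi .
\]

\begin{lemma}\label{lem:cylinder}
Let $f,f_1,f_2\in C_0(\reals)$.
\begin{enumerate}
\item $b(f_1f_2)-b(f_1)b(f_2)\in M_2(B_c)$.
\item $a(f)-\psi(b(f))\in M_2(A_c)$.
\item If $N$ has scalar curvature at least $4\epsilon^2$ and
$f\in C_0(-\epsilon,\epsilon)$, then $b(f)\in M_2(B_1)$ and $a(f)\in M_2(A_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume by continuity that $f,f_1,f_2\in\Pc_r$.

(1) The difference is $\chi\,a_Z(f_1)(1-\chi)a_Z(f_2)\,\chi$. Each $a_Z(f_k)$
has propagation at most $r$ at all times, so this path is supported over $N_r$.

(2) Regard $\Gamma$ as a $\Lambda$-set through $\varphi$, and let $D'$ be the
Dirac operator of $\wt Z\times_\Lambda\Gamma$. By Lemma \ref{lem:cover}, the
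difference is the path
\[
 \Delta(t)=f(D_{\wt M_\infty}/t)-\chi f(D'/t)\chi
\]
in $M_2(\reals(\wt M_\infty)^\Gamma)$. Here the parts of
$\wt Z\times_\Lambda\Gamma$ and $\wt M_\infty$ over $N_\infty$ are both written
as $N_\infty\times\Gamma$. By \eqref{eq:kappa}, this identification is the
isomorphism of coverings $[z,\gamma]\mapsto\kappa(z)\gamma$, so it matches the
Dirac operators. A wave starting over $N\times(r,\infty)$ stays over
$N\times(0,\infty)$ for $|s|\le r$. By (D2), it is therefore the same on both
manifolds during this time. Now \eqref{eq:fourier} gives
$\Delta(t)(1-\chi_{M_r})=0$ for all $t\ge1$. Applying this to $\bar f$ and
taking adjoints, we find that $\Delta$ is supported over $M_r$.

(3) By (D3), $a_Z(f)(1)$ vanishes on every normal covering of $Z$, so it is
zero. Thus $b(f)(1)=0$, and then $a(f)(1)\in M_2(I)$ by (2).
\end{proof}

\subsection{The Relative and the Absolute Index}

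Fix $\epsilon>0$ and a smooth odd function $\Psi\colon\reals\to[-1,1]$ which
equals $1$ on $[\epsilon/2,\infty)$. Put $h=1-\Psi^2$. By a \emph{cycle} over a
$C^*$-algebra $E$ we mean a $*$-homomorphism
$\theta\colon C_0(-\epsilon,\epsilon)\to M_2(E)$. If $n$ is even, we require
that it takes even functions to diagonal matrices and odd functions to
off-diagonal ones. The usual index formulas assign to $\theta$ a class
$[\theta]\in K_n(E)$. For odd $n$ it is the class of the unitary
$1+\theta\bigl(e^{\pi i(\Psi+1)}-1\bigr)$. For even $n$ it is
\begin{equation}\label{eq:idem}
 \left[\begin{pmatrix}
  1-\theta(h^2)_{11}&\theta\bigl((1+h)h\Psi\bigr)_{12}\\
  \theta(h\Psi)_{21}&\theta(h^2)_{22}
 \end{pmatrix}\right]
 -\left[\begin{pmatrix}1&0\\0&0\end{pmatrix}\right],
\end{equation}
where the first matrix is idempotent because $(1+h)h^2\Psi^2=h^2(1-h^2)$. We
need only two evident properties: the zero cycle has class $0$, and
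$\alpha_*[\theta]=[\alpha\circ\theta]$ for every $*$-homomorphism
$\alpha\colon E\to E'$.

From now on we restrict $a$ and $b$ to $C_0(-\epsilon,\epsilon)$. Then $a$ is a
cycle over $A$, and $p\circ a$ is the cycle
$f\mapsto\bigl(t\mapsto f(D_{M_\infty}/t)\bigr)$ over $C^*_L(M_\infty)$.

\begin{definition}\label{def:fund}
The fundamental class of $M_\infty$ is
$[D_{M_\infty}]=[p\circ a]\in K^L_n(M_\infty)$. The relative fundamental class
is
\[
 [M,N]=\exc^{-1}\bigl(j([D_{M_\infty}])\bigr)\in K^L_n(M,N),
\]
and the relative index is $\mu([M,N])$.
\end{definition}

\begin{definition}\label{def:ind}
Suppose that $N$ has positive scalar curvature, and choose $\epsilon$ so that
$4\epsilon^2$ is a lower bound for it. By Lemma \ref{lem:cylinder}(3), $a$ is a
cycle over $A_1$. Its class $\rho(g)\in K_n(A_1)$ is the partial
$\rho$-invariant. The absolute index is
\[
 \Ind^\Gamma(g)=\ev_*\rho(g)\in K_n(I)=K_n(C^*_q(\Gamma)).
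\]
\end{definition}

\begin{remark}
These are the classes of \cite[Section 4]{SS}. Indeed, for $\theta=a$ the first
matrix in \eqref{eq:idem} is the idempotent used there, formed with the
normalising functions $\Psi_t=\Psi(\cdot/t)$. Linear interpolation between this
family and any family admitted there gives a homotopy of idempotents. In the
same way, the classes do not depend on $\Psi$ or $\epsilon$.
\end{remark}

\section{Statement and Proof of the Index Theorem}\label{sec:proof}

Here is the full form of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected spin manifold of dimension $n$ with connected
boundary $N$. The index maps form a commutative diagram of long exact sequences
\[
\begin{tikzcd}[column sep=small]
 \cdots\arrow[r]&K^L_*(N)\arrow[r]\arrow[d,"\mu_N"]
 &K^L_*(M)\arrow[r]\arrow[d,"\mu_M"]
 &K^L_*(M,N)\arrow[r]\arrow[d,"\mu"]&\cdots\\
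 \cdots\arrow[r]&K_*(C^*_q(\Lambda))\arrow[r]
 &K_*(C^*_q(\Gamma))\arrow[r,"j"]
 &K_*(C^*_q(\Gamma,\Lambda))\arrow[r]&\cdots
\end{tikzcd}
\]
For every collared metric $g$ on $M$ with positive scalar curvature on $N$,
\[
 j(\Ind^\Gamma(g))=\mu([M,N])\quad\text{in }K_n(C^*_q(\Gamma,\Lambda)).
\]
\end{theorem}

If the scalar curvature is positive on all of $M$, then $\ev\circ a$ is the zero
cycle for small $\epsilon$, by (D3). So $\Ind^\Gamma(g)=0$, and we recover the
vanishing theorem of \cite{CWY} in the version of \cite{SS}.

\begin{corollary}
If $M$ has a collared metric of positive scalar curvature, then $\mu([M,N])=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diagram commutes by naturality of \eqref{eq:les}, since $p\psi=\iota p$ and
$\ev\circ\psi=\psi\circ\ev$.

For the formula, we first show that $j(\rho(g))\in K_n(A_1,B_1)$ comes from
$K_n(A_M,B_N)$. By parts (1) and (3) of Lemma \ref{lem:cylinder}, $b$ defines a
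cycle $\bar b$ over $B_1/B_c$. By part (2), the image of $\rho(g)$ in
$K_n(A_1/A_c)$ is $\psi_*[\bar b]$. The image of $j(\rho(g))$ in
$K_n(A_1/A_c,B_1/B_c)$ is therefore $j(\psi_*[\bar b])$, which is zero by
\eqref{eq:les}. Exactness of \eqref{eq:half} and Lemma \ref{lem:compact} give a
class
\[
 y\in K_n(A_M,B_N)\qquad\text{with}\qquad i_*y=j(\rho(g)),
\]
where $i\colon(A_M,B_N)\to(A_1,B_1)$ is the inclusion.

Apply $p_*\colon K_n(A_1,B_1)\to K^L_n(M_\infty,N_\infty)$ to this equation:
\[
 \exc(p_*y)=p_*i_*y=j(p_*\rho(g))=j([D_{M_\infty}]).
\]
By Definition \ref{def:fund}, this says that $p_*y=[M,N]$. Now apply
$\ev_*\colon K_n(A_1,B_1)\to K_n(I,J)$ to the same equation. With Definitions
\ref{def:mu} and \ref{def:ind} we obtain
\[
 \mu([M,N])=\ev_*i_*y=j(\ev_*\rho(g))=j(\Ind^\Gamma(g)).\qedhere
\]
\end{proof}

\begin{remark}
The parity of $n$ plays no role in the proof. In \cite{SS}, odd dimensions are
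instead handled by passing to $M\times S^1$ and taking K\"unneth components. The
theorem for that convention follows from the even dimensional case above,
applied to $M\times S^1$, because the K\"unneth projections are natural and so
commute with $j$.
\end{remark}

\end{document}
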